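\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\overline\Omega}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\sA}{\mathsf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\te}{\widetilde e}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title{Central Limit Theorems for Vector Quantile Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

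\begin{document}
\maketitle

\begin{abstract}
Vector quantile regression extends the regression quantiles of Koenker and Bassett to an outcome in $\R^d$ by solving an optimal transport problem under a mean-independence constraint.
We develop a limit theory for the exact estimator, without smoothing or regularization.
In every dimension $d\ge2$, the fitted conditional ranks converge uniformly, up to the boundary, with the optimal exponent $1/d$.
In dimensions two and three, weighted averages of the coefficients have a Bahadur representation and are root-$n$ asymptotically normal, and the empirical bootstrap is consistent.
The weights may be discontinuous, and the influence function solves an elliptic system.
The restriction to $d\le3$ is sharp.
The linearization used for transport maps without covariates leaves an error of first order in this model.
We remove that error by combining a large-scale regularity theorem for vector-valued marginal constraints with an integration by parts in the unobserved ranks.
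\end{abstract}

\section{Introduction}

\subsection{Motivation and basic setup}

Quantile regression describes how covariates affect each part of the distribution of a scalar outcome.
The estimator of Koenker and Bassett (1978) solves a linear program, and its asymptotic normality is the basis of inference in applications.
Carlier, Chernozhukov, and Galichon (2016) extended the model and the linear program to an outcome $Y\in\R^d$.
Given a known reference law $\mu$ on a convex domain $\Omega$ and covariates $X\in\R^k$ that include an intercept, their \emph{vector quantile regression} model is
\begin{equation}\label{eq:model}
 Y=\beta(U)^\top X,\qquad U\sim\mu\ \text{independent of }X,\qquad \beta=Db .
\end{equation}
Here $b:\Om\to\R^k$, and $u\mapsto x\cdot b(u)$ is convex for every covariate value $x$.
The conditional vector quantile function $Q(u\mid x)=\beta(u)^\top x$ is thus the Brenier map from $\mu$ to the law of $Y$ given $X=x$, and $U$ is an unobserved multivariate rank.

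From a sample $(X_i,Y_i)_{i\le n}$ with covariate mean $\bar x$, the estimator is $\widehat\beta=D\widehat b$, where $\widehat b$ minimizes
\begin{equation}\label{eq:criterion}
 f\longmapsto\int\bar x\cdot f\,d\mu+\frac1n\sum_{i=1}^n\max_{u\in\Om}\{u\cdot Y_i-X_i\cdot f(u)\}.
\end{equation}
We study weighted averages of the coefficients,
\[
 \theta=\int W:\beta\,d\mu,\qquad\widehat\theta_n=\int W:\widehat\beta\,d\mu ,
\]
where $W$ is a bounded $k\times d$ matrix function of bounded variation.
These include the average effect of a covariate over a region of ranks, and conditional risk measures.

When $k=1$, the estimator is the empirical Brenier map.
For that case Kono (2026) proves asymptotic normality and bootstrap consistency for a class of functionals in low dimensions.
With covariates, we know of no limit distribution for the minimizer of \eqref{eq:criterion} in any dimension $d\ge2$.
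Our main result supplies one and determines the dimensions in which it holds.

\begin{theorem}[Limit law and its range]\label{thm:main}
Suppose Assumptions \ref{ass:ref} and \ref{ass:model} hold.
Let $g_W$ solve the elliptic system \eqref{eq:adjoint}, and put $\psi_i=X_i\cdot g_W(U_i)$ and $\sigma^2=\E\psi_1^2$.
\begin{enumerate}
\item[(i)] If $d\in\{2,3\}$, then $\sqrt n(\widehat\theta_n-\theta)\rightsquigarrow N(0,\sigma^2)$ for every bounded weight $W$ of bounded variation.
\item[(ii)] If $d\ge4$ and $W(u)=\E[X]u^\top$, there is $c>0$ such that, with probability tending to one,
\[
 \widehat\theta_n-\theta\le\frac1n\sum_{i=1}^n\psi_i-cn^{-2/d}.
\]
Hence $\sqrt n(\widehat\theta_n-\theta)$ has no centered Gaussian limit when $d=4$, and it tends to $-\infty$ in probability when $d\ge5$.
\end{enumerate}
\end{theorem}
Appendix \ref{app:limits} contains the proof.

\subsection{Overview of the results}

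Part (i) follows from the Bahadur representation
\[
 \widehat\theta_n-\theta=\frac1n\sum_{i=1}^nX_i\cdot g_W(U_i)+O_P(n^{-5/9+\varepsilon}),\qquad d\in\{2,3\}.
\]
The same representation holds for resampled data and justifies bootstrap intervals.
For $d\ge4$ and $W\in H^1$, we obtain $\widehat\theta_n-\theta=O_P(n^{-2/d+\varepsilon})$, and part (ii) shows that this exponent is optimal.

Covariates create a difficulty that is absent when $k=1$.
Write $H(x,u)$ for the Hessian of $x\cdot b$.
The dual of \eqref{eq:criterion} assigns weights $q_i(u)$ to the observations at each rank $u$.
Taylor expansion of the optimality conditions gives a linear equation for $\widehat b-b$ whose coefficient is
\[
 \sum_iq_i(u)\,X_iX_i^\top\otimes H(X_i,u)^{-1}.
\]
For $k=1$ this is the population coefficient.
The remainder is then quadratic in the map error, which is the mechanism in Kono (2026).
For $k\ge2$, the sum runs over a few observations, typically $k$ of them.
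It need not approach its population counterpart, and it is correlated with $\widehat\beta-\beta$.
A direct bound on the resulting error is of order at least $n^{-1/d}$, which is too large even when $d=2$.

We prove that this error cancels, in two stages.
The first is a deterministic regularity theorem.
It bounds the uniform error of the fitted ranks by $n^{-1/d+\varepsilon}$ in every dimension.
The fitted potentials $x\cdot\widehat b$ need not be convex, and the linearized equation is a system with no maximum principle, so the proof rests on linear programming duality.
The second stage differentiates the optimal value in each unobserved rank $U_i$ and integrates by parts.
This writes the first-order error as a sum of conditionally centered terms.
Such a sum is almost uncorrelated with every statistic that is stable under replacement of one observation.
Convexity shows that $\widehat\theta_n$ is close to a stable statistic, and the representation follows.

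\subsection{Related literature}

For scalar outcomes, the limit theory of regression quantiles goes back to Koenker and Bassett (1978) and Gutenbrunner and Jure\v ckov\'a (1992).
For vector quantile regression, Carlier et al.\ (2016, 2017) study representation, duality, and misspecification.
Carlier et al.\ (2022) and Kato and Wang (2026a,b) study the entropic relaxation and its computation.
Other multivariate proposals use different estimators.
Hallin et al.\ (2010) give a Bahadur representation for directional quantiles.
Del Barrio et al.\ (2022) and Gonz\'alez-Sanz et al.\ (2025) prove consistency for nonparametric conditional transport quantiles, the latter with rates.

Without covariates, Manole et al.\ (2024) obtain rates for empirical maps and limits for the cost, and Gonz\'alez-Sanz et al.\ (2026) prove a functional limit theorem for potentials.
The closest work is Kono (2026).
We follow that paper in identifying the influence function through an adjoint Neumann problem, which here becomes a system.

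Our regularity theorem follows the scheme of harmonic approximation and Campanato iteration of Goldman and Otto (2020) and Goldman, Huesmann, and Otto (2021); see also Goldman, Koch, and Trevisan (2026).
Those papers treat ordinary marginal constraints.
We obtain the iteration step by compactness, in the manner of Avellaneda and Lin (1987).
Replacement of one observation was used for transport costs by del Barrio and Loubes (2019).
Bounding a minimizer by difference quotients of a convex value function is a classical device, related to the convexity arguments of Pollard (1991).

\subsection{Organization}

Section \ref{sec:setup} states the assumptions and the transport formulation.
Section \ref{sec:uniform} gives the uniform rates, Section \ref{sec:linear} the Bahadur representation, and Section \ref{sec:boot} the bootstrap.
Proofs are collected in the appendix.

\subsection{Notation}

A dot denotes the Euclidean inner product, and a colon denotes the Frobenius product.
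We write $\mu f=\int f\,d\mu$ and $B(z,\ell)=\{u\in\Om:|u-z|\le\ell\}$.
The $\mu$-average of $f$ over a set $B$ is $f_B$.
We put $|f|_r(u)=\operatorname{ess\,sup}_{B(u,r)}|f|$.
The distance $W_\infty$ is the least maximal displacement among couplings.
The constants $c,C$, and those implied by $\lesssim$, may depend on the model, the weight $W$, and fixed exponents, but not on the data.

\section{Setup, definitions, and assumptions}\label{sec:setup}

\subsection{Distributions and model}

\begin{assumption}[Reference law]\label{ass:ref}
The domain $\Omega\subset\R^d$, $d\ge2$, is bounded and convex with $C^2$ boundary.
The law $\mu$ on $\Om$ has a strictly positive density $\rho\in C^1(\Om)$.
\end{assumption}

\begin{assumption}[Model and sampling]\label{ass:model}
The triples $(X_i,U_i,Y_i)$ are i.i.d.\ and satisfy \eqref{eq:model} with $b\in C^3(\Om;\R^k)$.
The support $\cX$ of $X$ is compact, the first coordinate of $X$ is one, and $\E[XX^\top]\succeq2\kappa I_k$ for some $\kappa>0$.
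The Hessian $H(x,u)=D^2(x\cdot b)(u)$ is positive definite on $\cX\times\Om$.
\end{assumption}

The covariates may be discrete, continuous, or mixed.
The conditional supports of $Y$ may vary with $x$ and need not be convex.

\subsection{The estimator as a transport problem}

To cover the bootstrap at the same time, we replace $1/n$ in \eqref{eq:criterion} by weights $p_i$ and put $\bar x=\sum_ip_iX_i$.
Either $p_i=1/n$, or $(np_i)_i$ is multinomial with $n$ trials and equal probabilities, independently of the data.
Indices with $p_i=0$ are discarded.
We minimize over Lipschitz functions.
The minimizer need not be unique, and all our bounds hold simultaneously for all minimizers.

Define the gap
\[
 G(x,z,u)=x\cdot\{b(u)-b(z)-Db(z)(u-z)\},\qquad G_i(u)=G(X_i,U_i,u).
\]
It satisfies
\begin{equation}\label{eq:gap}
 c|u-z|^2\le G\le C|u-z|^2,\qquad|\nabla_uG|\le C|u-z|,\qquad\nabla_zG=-H(x,z)(u-z).
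\end{equation}
Write $f=b+e$.
Minimizing \eqref{eq:criterion} is equivalent to maximizing $\sum_ip_i\min_u\{G_i(u)+X_i\cdot e(u)\}-\bar x\cdot\mu e$ over $e$.

We will also perturb the marginal constraint.
Let $m:\Om\to\R^k$ be bounded and Borel, with $\mu m=\bar x$.
A \emph{plan} is a measure $\pi(i,du)=q_i(u)\,\mu(du)$ with $q_i\ge0$ and $\mu q_i=p_i$.
Its \emph{moment} is the function $\sum_iq_iX_i$.
Set
\[
 \cV=\inf\Big\{\int G_i(u)\,d\pi:\ \pi\text{ is a plan with moment }m\Big\}.
\]
A \emph{solution} consists of a plan with moment $m(u)$ at every $u$, numbers $a_i$, and a bounded Borel function $e$, such that
\begin{equation}\label{eq:kkt}
 a_i\le X_i\cdot e(u)+G_i(u)\quad\text{for all }i,u,\qquad\text{with equality if }q_i(u)>0.
\end{equation}
We call $(i,u)$ \emph{active} if $q_i(u)>0$.
Integrating the inequality in \eqref{eq:kkt} gives weak duality.
Hence every solution satisfies $\cV=\int G_i\,d\pi=\sum_ip_ia_i-\mu(m\cdot e)$.

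\begin{lemma}[Existence]\label{lem:exist}
Suppose $\widehat\Sigma=\sum_ip_iX_iX_i^\top$ is nonsingular and $|X_i\cdot\widehat\Sigma^{-1}(m(u)-\bar x)|\le1/2$ for all $i,u$.
Then a solution exists.
Moreover, \eqref{eq:criterion} has a Lipschitz minimizer, and for every such minimizer $e=\widehat b-b$ belongs to a solution with $m=\bar x$.
\end{lemma}
See Appendix \ref{app:basic} for the proof.

\subsection{The adjoint system}

For a $k\times d$ matrix $M$, define
\[
 \sA(u)M=\E[XX^\top MH(X,u)^{-1}],\qquad\cB(g,f)=\int(\sA Dg):Df\,d\mu .
\]
The coefficient $\sA$ is $C^1$ and satisfies $(\sA M):M\ge c|M|^2$.
By the Lax--Milgram theorem, each $W\in L^2$ determines a unique $g_W\in H^1(\Omega;\R^k)$ with $\mu g_W=0$ and
\begin{equation}\label{eq:adjoint}
 \cB(g_W,f)=\int W:Df\,d\mu\qquad\text{for all }f\in H^1(\Omega;\R^k).
\end{equation}
This is the weak form of $\dv(\rho\sA Dg_W)=\dv(\rho W)$ with the natural boundary condition.
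The energy estimate and the $H^2$ estimate for coercive Neumann systems (McLean, 2000, Theorem 4.18) give
\begin{equation}\label{eq:elliptic}
 \|g_W\|_{H^1}\lesssim\|W\|_{L^2},\qquad\|g_W\|_{H^2}\lesssim\|W\|_{H^1}.
\end{equation}
The variance in Theorem \ref{thm:main} is $\sigma^2=\int g_W^\top\E[XX^\top]g_W\,d\mu$.
It vanishes only if the right side of \eqref{eq:adjoint} vanishes for every $f$.

\begin{remark}[Scalar outcomes]
For $d=1$ and $\mu$ uniform on $(0,1)$, equation \eqref{eq:adjoint} gives $g_W'=\sA^{-1}W$.
Then
\[
 X\cdot g_W(U)=\int_0^1W(u)\cdot\sA(u)^{-1}X\,(u-\one\{U\le u\})\,du ,
\]
which is the integrated influence function of the Koenker--Bassett estimator.
\end{remark}

\section{Uniform convergence of ranks and coefficients}\label{sec:uniform}

We first give a deterministic estimate for data that are evenly spread above a scale $r$.

\begin{definition}[Admissible data]\label{def:adm}
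The data $(p_i,X_i,U_i)_i$ and the function $m$ are \emph{$(\eta,r)$-admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $\sum_ip_iX_iX_i^\top\succeq\kappa I_k$, $\mu m=\bar x$, and $\sup|m-\bar x|\le\eta$.
\item[(A2)] The indices can be partitioned into groups $I_j$, with weights $w_j=\sum_{i\in I_j}p_i$, such that $|X_i-X_{i'}|\le\eta$ within each group and $W_\infty(w_j^{-1}\sum_{i\in I_j}p_i\delta_{U_i},\mu)\le r$.
\item[(A3)] Every Lipschitz $f:\Om\to\R^k$ satisfies $|\sum_ip_iX_i\cdot f(U_i)-\mu(m\cdot f)|\le r\int_\Omega|Df|_r\,du$.
\end{enumerate}
\end{definition}

\begin{theorem}[Large-scale regularity]\label{thm:reg}
Suppose Assumptions \ref{ass:ref} and \ref{ass:model} hold.
For every $\alpha\in(0,1)$ there are $\eta,r_0,C>0$ with the following property.
If the data are $(\eta,r)$-admissible and $r\le r_0$, then every solution satisfies, with $\delta=Cr^{1-\alpha}$,
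\begin{equation}\label{eq:reg}
 |u-U_i|\le\delta\ \text{ for active }(i,u),\qquad|e(u)-e(u')|\le\delta(\delta+|u-u'|)\ \text{ for }u,u'\in\Om .
\end{equation}
\end{theorem}
This is proved in Appendix \ref{app:reg}.
The next lemma verifies the hypothesis for a sample.
We call $(p_i,X_i)_i$ the \emph{design}.

\begin{lemma}[Admissibility of a sample]\label{lem:adm}
Fix $\eta>0$ and put $r_n=n^{-1/d}(\log n)^3$.
There is a set $\mathcal D_n$ of designs, with probability tending to one, on which $\sum_ip_i^2\le3/n$ and the following holds.
Given the design, there is an event $\cG_n$ on which the data with $m=\bar x$ are $(\eta,r_n)$-admissible, and remain so if any one $U_i$ is moved to any point of $\Om$.
The conditional probability of $\cG_n^c$ is $O(n^{-a})$ for every $a$, uniformly over $\mathcal D_n$.
\end{lemma}

\begin{theorem}[Uniform rates]\label{thm:uniform}
Suppose Assumptions \ref{ass:ref} and \ref{ass:model} hold.
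Fix $\varepsilon>0$ and put $\delta_n=n^{-1/d+\varepsilon}$.
With probability tending to one, both of the following hold.
\begin{enumerate}
\item[(i)] $|(\widehat b-b)(u)-(\widehat b-b)(u')|\le\delta_n(\delta_n+|u-u'|)$ for all $u,u'\in\Om$.
\item[(ii)] For all $x\in\cX$ and $u\in\Om$, every fitted rank $\widehat u\in\arg\max_{z\in\Om}\{z\cdot Q(u\mid x)-x\cdot\widehat b(z)\}$ satisfies $|\widehat u-u|\le\delta_n$.
\end{enumerate}
\end{theorem}
Both proofs are in Appendix \ref{app:basic}.
Part (i) says that difference quotients of $\widehat b$ at scales above $\delta_n$ estimate those of $b$ with uniform error at most $2\delta_n$.
The exponent in (ii) is optimal.
Indeed, every point of $\Om$ is a fitted rank of some observation, and $n$ balls of radius $o(n^{-1/d})$ cannot cover $\Om$.

\section{Linearization of coefficient averages}\label{sec:linear}

\subsection{Bahadur representation}

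Set
\[
 \tau_n=n^{-5/9}\quad\text{if }d\in\{2,3\},\qquad\tau_n=n^{-2/d}\quad\text{if }d\ge4 .
\]

\begin{theorem}[Linear expansion]\label{thm:linear}
Suppose Assumptions \ref{ass:ref} and \ref{ass:model} hold, and let $W$ be bounded and of bounded variation.
If $d\ge4$, suppose also that $W\in H^1$.
For either choice of the weights $p_i$ and every $\varepsilon>0$,
\[
 \int W:(\widehat\beta-\beta)\,d\mu=\sum_{i=1}^np_i\,X_i\cdot g_W(U_i)+O_P(n^\varepsilon\tau_n).
\]
\end{theorem}
Appendix \ref{app:linear} gives the proof.
Since the expansion is linear in $W$, it also gives joint normality of finitely many averages when $d\le3$.
The delta method then applies to smooth functions of them.

\subsection{Examples}

\begin{example}[Effects over a region of ranks]
Let $A\subset\Omega$ have finite perimeter and positive measure.
The average of an entry of $\beta$ over $A$ corresponds to $W=\one_AM/\mu(A)$, where $M$ is a matrix with a single entry equal to one.
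The region may touch $\partial\Omega$.
Differences between two such averages test whether a covariate only shifts the location of the outcome.
\end{example}

\begin{example}[Conditional maximum tail correlation]
Let $\mu$ be uniform on the unit ball, and let $A$ be an outer shell.
The risk measure $\mu(A)^{-1}\int_Au\cdot Q(u\mid x)\,d\mu$ at the covariate value $x$ corresponds to $W=\one_Axu^\top/\mu(A)$.
For $k=1$, Kono (2026) proves asymptotic normality of this functional when $d=2$.
Theorem \ref{thm:main} covers $d=2,3$ and every $k$.
\end{example}

\section{Bootstrap and confidence intervals}\label{sec:boot}

The variance $\sigma^2$ involves the unknown Hessians and the solution of a system of differential equations.
Resampling avoids both.
Let $\widehat\theta_n^*$ be the estimator computed from $n$ pairs drawn with replacement from the sample.
We fix measurable choices of the minimizers.

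\begin{theorem}[Empirical bootstrap]\label{thm:boot}
Under the conditions of Theorem \ref{thm:main}(i), the conditional law of $\sqrt n(\widehat\theta_n^*-\widehat\theta_n)$ given the data converges weakly in probability to $N(0,\sigma^2)$.
Let $q^*_s$ be its $s$-quantile.
If $\sigma^2>0$, then for each $\gamma\in(0,1)$ the interval
\[
 \big[\widehat\theta_n-n^{-1/2}q^*_{1-\gamma/2},\ \widehat\theta_n-n^{-1/2}q^*_{\gamma/2}\big]
\]
contains $\theta$ with probability tending to $1-\gamma$.
\end{theorem}
The proof is in Appendix \ref{app:limits}, together with that of Theorem \ref{thm:main}.

\section{Conclusion}

Averages of vector quantile regression coefficients admit standard root-$n$ inference for bivariate and trivariate outcomes, and this fails in general beyond dimension three.
The fitted ranks converge uniformly with the optimal exponent in every dimension.

Our results assume correct specification, bounded covariates, and a reference law on a smooth convex body.
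They do not cover the uniform law on the cube or the Gaussian reference.
We have not determined the law of $\widehat\beta$ at a single rank, or the fluctuations of $\widehat\theta_n$ about its mean when $d\ge4$.

\appendix
\section{Proofs}

\subsection{Existence, admissibility, and uniform rates}\label{app:basic}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
The functions $q_i^\circ=p_i\{1+X_i\cdot\widehat\Sigma^{-1}(m-\bar x)\}$ define a plan with moment $m$, and $q_i^\circ\ge p_i/2$.
For a vector $a=(a_i)$, put
\[
 \Psi(u,a)=\min\Big\{\sum_iq_i(G_i(u)-a_i):\ q\ge0,\ \sum_iq_iX_i=m(u)\Big\}.
\]
Let $\mathcal N=\{v:\sum_iv_iX_i=0\}$.
The concave function $a\mapsto\sum_ip_ia_i+\int\Psi(u,a)\,d\mu$ is invariant along $\mathcal N^\perp$.
Taking $q=q^\circ(u)+v$ with small $v\in\mathcal N$ shows that it tends to $-\infty$ along $\mathcal N$.
It therefore has a maximizer $a$.

The superdifferential of a concave integral functional consists of the integrals of measurable selections of the superdifferentials (Clarke, 1983, Theorem 2.7.2).
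So there are minimizers $q(u)$ in $\Psi(u,a)$ with $\mu q_i=p_i$.
The dual of the linear program $\Psi(u,a)$ maximizes $-m(u)\cdot\xi$ subject to $X_i\cdot\xi\ge a_i-G_i(u)$.
Let $e(u)$ be its first optimal vertex in a fixed ordering of the bases.
Then $e$ is bounded and Borel, and \eqref{eq:kkt} holds.

Now let $m=\bar x$.
The dual optimal set $\{\xi:X_i\cdot\xi\ge a_i-G_i(u)\ \forall i,\ \bar x\cdot\xi\le-\Psi(u,a)\}$ is nonempty and compact.
Its right-hand sides are Lipschitz in $u$, so it is Lipschitz in the Hausdorff distance by Hoffman (1952).
Its Steiner point is a Lipschitz choice of $e$, and $b+e$ minimizes \eqref{eq:criterion} by weak duality.

For any other Lipschitz minimizer $b+e$, put $a_i=\min_u\{G_i(u)+X_i\cdot e(u)\}$.
Equality of the primal and dual values gives \eqref{eq:kkt} for almost every $u$.
The set of $u$ at which $\bar x$ lies in the cone generated by the $X_i$ with equality in \eqref{eq:kkt} is closed.
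Having full measure, it is all of $\Om$.
We can thus change $q$ on a null set so that \eqref{eq:kkt} holds everywhere.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:adm}]
Partition $\cX$ into finitely many Borel sets of diameter at most $\eta$, and discard those of probability zero.
These sets define the groups.
Let $\mathcal D_n$ require $\max_ip_i\le n^{-1}\log n$, $\sum_ip_i^2\le3/n$, and $\widehat\Sigma\succeq\kappa I_k$, and that each $w_j$ be at least half its expectation.
Its probability tends to one for both weighting schemes.
Given the design, the $U_i$ are i.i.d.\ with law $\mu$.

We use Theorem 1.1 of Garc\'ia Trillos and Slep\v cev (2015).
It implies that, for every $a$, the empirical measure of $N$ independent points with law $\mu$ is within $W_\infty$-distance $C_aN^{-1/d}\log N$ of $\mu$, except with probability $O(N^{-a})$.
Let $(t_i)$ be a deterministic probability vector with $t_i\le Cn^{-1}\log n$, and put $N=\lfloor n/(C\log n)\rfloor$.
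Since $t_i\le1/N$, this vector is a convex combination of at most $n$ uniform distributions on $N$-element sets.
A union bound shows that $\nu=\sum_it_i\delta_{U_i}$ satisfies $W_\infty(\nu,\mu)\le r:=n^{-1/d}(\log n)^2$, except with probability $O(n^{-a})$ for every $a$.

Let $\nu'$ be obtained from $\nu$ by moving one atom.
Let $F\subset\Om$ be closed and nonempty, with closed neighborhoods $F^s$ in $\Om$.
Then $\nu'(F)\le\mu(F^r)+Cn^{-1}\log n$.
Either $F^{3r}=\Om$, or some $z\in\Om$ has distance $2r$ from $F$, in which case $\mu(F^{3r}\setminus F^r)\ge cr^d$.
In both cases $\nu'(F)\le\mu(F^{3r})$ for large $n$.
Strassen's theorem gives $W_\infty(\nu',\mu)\le3r$.

Applying this to the normalized weights of each group gives (A2).
Apply it also to the weights $p_i$ and to the normalizations of $p_i(X_{i,l}+C)$, $l\le k$, where $C=1+\max_{\cX}|x|$.
Since $|f(u)-f(u')|\le3r|Df|_{3r}(u)$ whenever $|u-u'|\le3r$, taking differences gives (A3).
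\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Combine Lemmas \ref{lem:exist} and \ref{lem:adm} with Theorem \ref{thm:reg}, for $\alpha$ so small that $\delta=Cr_n^{1-\alpha}=o(\delta_n)$.
This gives (i).
A fitted rank minimizes $z\mapsto G(x,u,z)+x\cdot e(z)$.
Comparison with $z=u$ gives $c|\widehat u-u|^2\le C\delta(\delta+|\widehat u-u|)$, and (ii) follows.
\end{proof}

\subsection{Large-scale regularity}\label{app:reg}

Fix $(\eta,r)$-admissible data, with $\eta$ and $r$ small, and a solution $(\pi,a,e)$.
Until the last proof of this subsection, constants do not depend on $\eta$, $r$, or the number of groups.
We have $\sum_iq_i(u)\in[1/2,2]$, and $\mu(B(z,\ell))\asymp\ell^d$ for $\ell\le2\diam\Omega$.
Define
\[
 \Delta(u)=\sum_iq_i(u)|u-U_i|,\qquad\cE(A)=\int\{\one_A(u)+\one_A(U_i)\}|u-U_i|^2\,d\pi ,
\]
and put $M(L)^2=\sup_{z\in\Om}L^{-d}\cE(B(z,L))$.

Let $\kappa_0$ be a small constant, fixed in the next proof.
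A ball $B(z,\ell)$ with $4r\le\ell\le2\diam\Omega$ is \emph{good} if $\ell\ge\diam\Omega$ or $\cE(B(z,\ell))\le\kappa_0\ell^{d+2}$.
Otherwise it is \emph{bad}.

\begin{claim}[Oscillation on a good ball]\label{cl:osc}
If $B=B(z,\ell)$ is good, then $|e(u)-e_B|\le C\ell(\ell+\Delta(u))$ for all $u\in B$.
\end{claim}

\begin{proof}
Let $\pi_B$ be the restriction of $\pi$ to $\{u\in B\}$, divided by $\mu(B)$.
We first show that
\begin{equation}\label{eq:nondeg}
 \int|X_i\cdot\xi|\,d\pi_B\ge c|\xi|,\qquad\xi\in\R^k .
\end{equation}
Take $|\xi|=1$.
By (A1), $\sum_ip_i|X_i\cdot\xi|\ge c$, which proves \eqref{eq:nondeg} when $B=\Om$.
Otherwise, (A2) shows that the points of group $j$ in $B(z,\ell/2)$ have weight at least $w_j\mu(B(z,\ell/4))$.
Hence
\[
 \sum_{U_i\in B(z,\ell/2)}p_i|X_i\cdot\xi|\ge\mu(B(z,\ell/4))\Big(\sum_ip_i|X_i\cdot\xi|-\eta\Big)\ge c\ell^d .
\]
The mass that these points send outside $B$ is at most $4\ell^{-2}\cE(B)\le4\kappa_0\ell^d$.
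This proves \eqref{eq:nondeg} for small $\kappa_0$.

Put $f=e-e_B$.
For active $(i,u')$ with $u'\in B$, and for all $u\in B$, \eqref{eq:gap} and \eqref{eq:kkt} give
\[
 -X_i\cdot f(u)\le t_i(u'):=C\ell(\ell+|u'-U_i|)-X_i\cdot f(u').
\]
Averaging over $u$ shows that $t_i(u')\ge0$.
Thus the negative part $(X_i\cdot f(u))_-$ is at most $t_i(u')$.
We have $\Delta_B\le C\ell$ because $B$ is good, and $|(m\cdot f)_B|\le\eta|f|_B$, where $|f|_B$ is the average of $|f|$ over $B$.
Integrating in $(i,u')$ gives
\[
 \int(X_i\cdot f(u))_-\,d\pi_B\le C\ell^2+\eta|f|_B .
\]
Next, $\sum_iq_i(u)t_i(u)\ge0$ gives $m(u)\cdot f(u)\le C\ell(\ell+\Delta(u))$.
Also $\int X_i\,d\pi_B=m_B$ and $|m_B-m(u)|\le2\eta$.
Using $|s|=s+2s_-$ in \eqref{eq:nondeg} with $\xi=f(u)$, we obtain
\[
 c|f(u)|\le C\ell(\ell+\Delta(u))+2\eta|f(u)|+2\eta|f|_B .
\]
For small $\eta$, averaging over $u$ gives $|f|_B\le C\ell^2$, and then the claim follows.
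\end{proof}

Define the local scale
\[
 R(z)=\max\Big\{4r,\ \sup_{B(y,s)\text{ bad}}(2s-|z-y|)\Big\},\qquad R_*=\sup R .
\]
The function $R$ is $1$-Lipschitz and at most $2\diam\Omega$.
The ball $B(z,R(z))$ is good, since otherwise $R(z)\ge2R(z)$.
Fix a smooth function $\phi$ on $\R^d$ that is positive on the open unit ball and zero elsewhere, and set
\begin{equation}\label{eq:moll}
 \te(z)=\frac{\int\phi((u-z)/R(z))\,e(u)\,d\mu(u)}{\int\phi((u-z)/R(z))\,d\mu(u)} .
\end{equation}

\begin{claim}[Estimates at the local scale]\label{cl:scale}
The following bounds hold.
\begin{enumerate}
\item[(a)] $|D\te|_r\lesssim R$ and $|e-\te|\lesssim R(R+\Delta)$.
\item[(b)] $\int_{B(z,L)}(R^2+\Delta^2)\,du\lesssim r^2L^d+\cE(B(z,L+4R_*))$.
\item[(c)] The bounds \eqref{eq:reg} hold with $\delta=CR_*$.
\item[(d)] If $M(L)\le\gamma L$ and $\gamma$ is small enough, then $R_*\le4r+C\gamma^{2/(d+2)}L$.
\end{enumerate}
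\end{claim}

\begin{proof}
(a) On $B=B(z,R(z))$, Claim \ref{cl:osc} bounds the average of $|e-e_B|$ by $CR(z)^2$.
Since \eqref{eq:moll} reproduces constants and $R$ is Lipschitz, it follows that $|\te(z)-e_B|\lesssim R(z)^2$ and $|D\te(z)|\lesssim R(z)$.
The values of $R$ on $B(z,r)$ are comparable, because $R\ge4r$.
Claim \ref{cl:osc} at $u=z$ completes (a).

(b) The bound for $\Delta$ follows from the Cauchy--Schwarz inequality.
By Vitali's lemma there are disjoint bad balls $B(y_l,s_l)$ such that every bad ball of radius $s$ meets one with $s_l\ge s/2$.
Then $R^2\le16r^2+16\sum_ls_l^2\one_{B(y_l,7s_l)}$.
If $B(y_l,7s_l)$ meets $B(z,L)$, then $B(y_l,s_l)\subset B(z,L+4R_*)$, since $2s_l\le R_*$.
Integrate and use $\kappa_0s_l^{d+2}\le\cE(B(y_l,s_l))$.

(c) Fix $u$, and choose an active $(i,u)$ with $h=|u-U_i|$ maximal, so that $\Delta(u)\le2h$.
Average $G_i(u)\le X_i\cdot(e(u')-e(u))+G_i(u')$ over $u'\in B(U_i,R(U_i))$.
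The estimates in the proof of (a) give $ch^2\le CR_*(R_*+h)$, so $h\lesssim R_*$.
The second bound in \eqref{eq:reg} now follows from (a).

(d) For $s\ge L$, a covering argument gives $\cE(B(y,s))\le C\gamma^2s^{d+2}$, so no ball of radius $s$ is bad.
A bad ball with $s<L$ satisfies $\kappa_0s^{d+2}\le\gamma^2L^{d+2}$.
\end{proof}

Let $\pi^0$ be the plan that couples each group $I_j$ with $w_j\mu$ as in (A2).
It moves mass by at most $r$.
Its moment $m^0$ satisfies $|m^0-\bar x|\le\eta$.

\begin{claim}[Global energy]\label{cl:global}
If $\eta$ is small enough, then $\cE(\Om)\lesssim r^2$.
\end{claim}

\begin{proof}
Integrating \eqref{eq:kkt} against $\pi^0$ gives $\cV\le Cr^2+\int(m^0-m)\cdot e\,d\mu$.
Split $e$ as $(e-\te)+\te$.
By Claim \ref{cl:scale}(a,b), the first part contributes at most $C\eta(r^2+\cV)$.
The second contributes
\[
 \int X_i\cdot(\te(u)-\te(U_i))\,d\pi^0+\Big\{\sum_ip_iX_i\cdot\te(U_i)-\mu(m\cdot\te)\Big\}\lesssim r\int R\,du\lesssim r(r^2+\cV)^{1/2},
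\]
where we used (A3).
Hence $\cV\lesssim r^2$ for small $\eta$.
Finally, $\cE(\Om)\lesssim\cV$ by \eqref{eq:gap}.
\end{proof}

\begin{claim}[One step of the iteration]\label{cl:step}
There is $C_0\ge1$ such that, for every $\vartheta\in(0,1/8)$, some $\varepsilon_0\in(0,1)$ has the following property.
If $\eta$, $L$, $r/N$, and $N/L$ are at most $\varepsilon_0$ and $M(L)\le N$, then $M(\vartheta L)\le C_0N$.
\end{claim}

\begin{proof}
Consider any sequence of data, solutions, and centers $z$ along which $\eta,L,r/N,N/L\to0$ and $M(L)\le N$.
It suffices to show that, along a subsequence,
\begin{equation}\label{eq:goal}
 \limsup\,N^{-2}L^{-d}\cE(B(z,\vartheta L))\le C\vartheta^d ,
\end{equation}
with $C$ independent of $\vartheta$ and of the sequence.
We suppress the index and pass to subsequences freely.
By Claim \ref{cl:scale}, $R_*=o(L)$ and $\pi$ moves mass by $o(L)$.
Moreover, for each fixed $T$,
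\begin{equation}\label{eq:local}
 \int_{B(z,TL)}\big(R^2+|D\te|_r^2+|e-\te|\big)\,du\le C_TN^2L^d .
\end{equation}

\smallskip\noindent\textbf{Step 1: rescaled limits.}
Put $y=y(u)=(u-z)/L$ and $h=(u-U_i)/N$.
The rescaled domains converge to a set $\Omega_\infty$, which is $\R^d$ or a half-space.
We may assume that $z\to z_\infty$ and that $\sum_ip_i\delta_{X_i}\rightsquigarrow P_\infty$, where $\int xx^\top dP_\infty\succeq\kappa I_k$.
Write $H_x=H(x,z_\infty)$.

Push $\pi/(\rho(z)L^d)$ forward by $(i,u)\mapsto(X_i,y)$.
The resulting measures have uniformly bounded $y$-densities on bounded sets.
They converge locally weakly to $\Pi=P_\infty\otimes\mathrm{Leb}|_{\Omega_\infty}$, because the same is true for $\pi^0$ and both plans move mass by $o(L)$.
The same measures weighted by $h$ and by $G_i(u)/N^2$ are locally bounded.
Call their limits $J$ and $\mathfrak e$.

For each continuous field $\xi(x,y)$, locally uniformly in $y$,
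\[
 G_i(u)/N^2\ge(1-o(1))\big(H_{X_i}\xi\cdot h-\tfrac12H_{X_i}\xi\cdot\xi\big).
\]
Passing to the limit and optimizing over $\xi$ shows that
\begin{equation}\label{eq:lsc}
 J=j\,\Pi\ \text{ with }j\in L^2_{\rm loc}(\Pi),\qquad\mathfrak e\ge\tfrac12(H_xj\cdot j)\,\Pi .
\end{equation}

We may add a constant vector to $e$ and adjust $a$ accordingly.
Choose it so that $\te_{B(z,L)}=0$, and put $E(y)=\te(z+Ly)/(NL)$.
By \eqref{eq:local} and Poincar\'e's inequality, $E$ is locally bounded in $H^1$.
Extend it across the boundary by reflection.
Then $E\to E_\infty$ weakly in $H^1_{\rm loc}(\R^d)$ and strongly in $L^2_{\rm loc}$.
Also $\int_{\Omega_\infty\cap\{|y|<1\}}|DE_\infty|^2\le C$.
Write $F(x,y)=\nabla(x\cdot E_\infty)(y)$.

\smallskip\noindent\textbf{Step 2: the flux equation.}
For $\varphi\in C_c^\infty(\R^d;\R^k)$, the moment constraint and (A3) give
\[
 \int X_i\cdot\{\varphi(y(u))-\varphi(y(U_i))\}\,d\pi=O(rL^{d-1}).
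\]
Expand the left side and divide by $\rho(z)NL^{d-1}$.
In the limit,
\begin{equation}\label{eq:flux}
 \int j\cdot\nabla(x\cdot\varphi)\,d\Pi=0 .
\end{equation}
By density, this holds for all compactly supported $\varphi\in H^1(\R^d;\R^k)$.

\smallskip\noindent\textbf{Step 3: comparison with shifted plans.}
Take $0\le\zeta\in C_c^\infty(\R^d)$ and $\xi\in C_c^\infty(\R^k\times\Omega_\infty;\R^d)$.
We abbreviate $\zeta(y(u))$ to $\zeta(u)$, and we write $\bar x_l$ for the weighted mean of the covariates in group $l$.
Obtain a plan $\pi'$ from $\pi^0$ by applying the map $u\mapsto u+N\xi(\bar x_l,y(u))$ to the mass of group $l$.
These maps are eventually diffeomorphisms of $\Omega$ with Jacobian $1+O(N/L)$.
So the moment of $\pi'$ is uniformly within $o(1)$ of $\bar x$.

Multiply \eqref{eq:kkt} by $\zeta(U_i)$.
Since $\pi$ and $\pi'$ give the same mass to each $i$,
\begin{equation}\label{eq:compare}
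 \int\zeta(U_i)G_i\,d\pi\le\int\zeta(U_i)G_i\,d\pi'+\int\zeta(U_i)X_i\cdot e(u)\,d(\pi'-\pi).
\end{equation}
We divide by $\rho(z)N^2L^d$ and pass to the limit.
The first two integrals tend to $\int\zeta\,d\mathfrak e$ and $\frac12\int\zeta H_x\xi\cdot\xi\,d\Pi$.

In the last integral we may replace $e$ by $\te$.
Indeed, $\zeta(U_i)=\zeta(u)+o(1)$ under both plans, and their moments differ by $o(1)$.
The error is therefore $o(1)\int_{B(z,TL)}|e-\te|\,du$ for some fixed $T$, which is $o(N^2L^d)$ by \eqref{eq:local}.
The remaining integral is $T_1+T_2+T_3$, where
\begin{align*}
 T_1&=\int\zeta(U_i)X_i\cdot(\te(u)-\te(U_i))\,d\pi',\\
 T_2&=\sum_ip_i\zeta(U_i)X_i\cdot\te(U_i)-\mu(\zeta m\cdot\te),\\
 T_3&=\int(\zeta(u)-\zeta(U_i))X_i\cdot\te(u)\,d\pi .
\end{align*}
By (A3), \eqref{eq:local}, and the local $L^2$ bound on $E$, we have $T_2=O(rNL^d)=o(N^2L^d)$.

For $T_1$, let $(i,u)$ be distributed according to $\pi^0$.
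Replacing $\te(U_i)$ by $\te(u)$ costs $O(rNL^d)$.
Replacing $\zeta(U_i)X_i$ by $\zeta(u)\bar x_l$ then costs $o(N^2L^d)$.
With $t=N/L$, the normalized term becomes
\[
 \sum_lw_l\int\zeta(y)\,\bar x_l\cdot\frac{E(y+t\xi(\bar x_l,y))-E(y)}t\,dy+o(1).
\]
Write the difference quotient as an integral of $DE$ and change variables.
Weak convergence of $DE$ then gives the limit $\int\zeta\,\xi\cdot F\,d\Pi$.
The convergence is uniform in $l$, since the test functions $\zeta\xi(x,\cdot)$ form a compact family.

In $T_3$, we have $\zeta(u)-\zeta(U_i)=t\{\nabla\zeta(y)\cdot h+o(1)|h|\}$.
Strong convergence of $E$ and the local $L^2$ bound on $h$ give the limit $\int(\nabla\zeta\cdot j)(x\cdot E_\infty)\,d\Pi$.
By \eqref{eq:flux} with $\varphi=\zeta E_\infty$, this equals $-\int\zeta\,j\cdot F\,d\Pi$.
We conclude that
\[
 \int\zeta\,d\mathfrak e+\int\zeta\,j\cdot F\,d\Pi\le\int\zeta\big(\tfrac12H_x\xi\cdot\xi+\xi\cdot F\big)\,d\Pi .
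\]

\smallskip\noindent\textbf{Step 4: the limiting system.}
Let $\xi$ approach $-H_x^{-1}F$ in $L^2(\zeta\Pi)$.
Together with \eqref{eq:lsc}, the last inequality forces
\[
 j=-H_x^{-1}F,\qquad\mathfrak e=\tfrac12(H_x^{-1}F\cdot F)\,\Pi .
\]
By \eqref{eq:flux}, $E_\infty$ is a weak solution on $\Omega_\infty$ of the system with constant coefficient $M\mapsto\int xx^\top MH_x^{-1}dP_\infty$ and the natural boundary condition.
The ellipticity constants depend only on the model.

Such solutions satisfy
\[
 \sup_{\Omega_\infty\cap\{|y|<1/2\}}|DE_\infty|^2\le C\int_{\Omega_\infty\cap\{|y|<1\}}|DE_\infty|^2 .
\]
This is the standard estimate: apply Caccioppoli's inequality to tangential derivatives, recover normal derivatives from the system, and use the Sobolev embedding.
Hence $\mathfrak e(\cX\times\{|y|\le2\vartheta\})\le C\vartheta^d$.
Since $\pi$ moves mass by $o(L)$, this proves \eqref{eq:goal}.
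\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Choose $\vartheta$ with $C_0\le\vartheta^{-\alpha}$.
Let $\varepsilon_0$ be as in Claim \ref{cl:step}, reduced so that Claim \ref{cl:scale}(d) applies with $\gamma=\varepsilon_0$.
Fix $\eta\le\varepsilon_0$ small enough for Claims \ref{cl:osc} and \ref{cl:global}.
Put $L_l=\vartheta^l\varepsilon_0$ and $N_l=C_0^lKr$.
By Claim \ref{cl:global}, we can choose the constant $K\ge1/\varepsilon_0$ so that $M(L_0)\le N_0$.

For small $r$ we have $N_0\le\varepsilon_0L_0$.
Let $l\ge1$ be the first index with $N_l>\varepsilon_0L_l$.
Induction with Claim \ref{cl:step} gives $M(L_{l-1})\le N_{l-1}\le\varepsilon_0L_{l-1}$.
So $R_*\lesssim r+L_l$ by Claim \ref{cl:scale}(d).
On the other hand, $L_l\lesssim C_0^lr\le L_l^{-\alpha}r$.
Thus $R_*\lesssim r^{1/(1+\alpha)}\le r^{1-\alpha}$, and Claim \ref{cl:scale}(c) completes the proof.
\end{proof}

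\subsection{The Bahadur representation}\label{app:linear}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Fix a small $\varepsilon>0$, and put $\delta=n^{-1/d+\varepsilon}$ and $\tau=\tau_n$.
We prove the expansion with remainder $O_P(n^{2\varepsilon}\tau)$.
Choose $\alpha$ with $r_n^{1-\alpha}=o(\delta)$, and take $\eta$ from Theorem \ref{thm:reg}.

Define $\sA_n$ and $\cB_n$ like $\sA$ and $\cB$, with the law of $X$ replaced by $\sum_ip_i\delta_{X_i}$.
Then $\E\|\sA_n-\sA\|_{L^2}^2\lesssim1/n$.
We condition on a design in $\mathcal D_n$ with $\|\sA_n-\sA\|_{L^2}\le n^{-1/2}\log n$; such designs have probability tending to one.
From now on, $\E$ integrates over $U_1,\dots,U_n$, and $\E_i$ over $U_i$ alone.
All variables whose expectations we take are bounded by a fixed power of $n$.
The event $\cG_n^c$ therefore contributes less than any power of $1/n$, and we absorb these contributions.

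\smallskip\noindent\textbf{Step 1: a perturbed constraint.}
Let $K$ be the averaging operator \eqref{eq:moll} with $R$ replaced by the constant $\delta$.
Define $\omega:\Om\to\R^k$ by
\[
 \int\omega\cdot f\,d\mu=\int W:D(Kf)\,d\mu .
\]
Then $\mu\omega=0$ and $|\omega|\lesssim1/\delta$.
Poincar\'e's inequality on the convex sets $B(z,\delta)$ gives $|\mu(\omega\cdot f)|\lesssim\|Df\|_{L^1}$.

For $t\in\{0,\tau\}$, let $\cV_t$ be the value for $m=\bar x+t\omega$.
Let $\cV_t^i(y)$ be that value with $U_i$ replaced by $y$.
Since $\tau=o(n^{-1/d})$, on $\cG_n$ all these problems are $(\eta,2r_n)$-admissible, and \eqref{eq:reg} holds for all their solutions.
In particular,
\begin{equation}\label{eq:K}
 |e-Ke|\lesssim\delta^2,\qquad|DKe|\lesssim\delta .
\end{equation}
For a solution at $t$, put $S_t=\int W:DKe\,d\mu=\mu(\omega\cdot e)$.
The distributional divergence of $\rho W\one_\Omega$ is a finite measure.
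So for $e=\widehat b-b$, on $\cG_n$,
\begin{equation}\label{eq:S0}
 \Big|\int W:(\widehat\beta-\beta)\,d\mu-S_0\Big|\lesssim\|e-Ke\|_\infty\lesssim\delta^2 .
\end{equation}

The feasible plans do not depend on the ranks.
Thus $\cV_t^i$ is a minimum of uniformly Lipschitz smooth functions of $y$.
At a point of differentiability, its gradient equals that of any function attaining the minimum.
By \eqref{eq:gap}, almost surely and for every solution,
\begin{equation}\label{eq:envelope}
 \nabla\cV_t^i(U_i)=-H(X_i,U_i)\int(u-U_i)\,q_i(u)\,d\mu .
\end{equation}
The same formula applies after moving $U_i$.
Hence $\cV_t^i$ is always $Cp_i$-Lipschitz, and on $\cG_n$ it is $Cp_i\delta$-Lipschitz on all of $\Om$.

\smallskip\noindent\textbf{Step 2: a smooth adjoint.}
If $d\le3$, let $W'$ be the mollification of $W\one_\Omega$ at scale $s=n^{-2/9}$.
Since $W$ is bounded and of bounded variation,
\[
 \|W-W'\|_{L^1}\lesssim s,\qquad\|W-W'\|_{L^2}\lesssim s^{1/2},\qquad\|W'\|_{H^1}\lesssim N_*:=s^{-1/2}.
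\]
If $d\ge4$, take $W'=W$, $s=0$, and $N_*=1$.
Extend $g_{W'}$ to $\R^d$ by an operator bounded on $H^1$ and $H^2$, and let $g$ be its mollification at scale $\delta$.
By \eqref{eq:elliptic},
\[
 \|g\|_{H^1}\lesssim1,\quad\big\||D^2g|_\delta\big\|_{L^2}\lesssim N_*,\quad\|g-g_{W'}\|_{H^1}\lesssim\delta N_*,\quad\|g-g_W\|_{L^2}\lesssim s^{1/2}+\delta .
\]
Put $\gamma=3/2$ if $d=2$, and $\gamma=2$ otherwise.
Our choices give
\begin{equation}\label{eq:budget}
 \delta s+\delta^\gamma N_*+\delta n^{-1/2}\log n+n^{-1/2}s^{1/2}+\frac{\delta^2}{n\tau^2}\lesssim n^{2\varepsilon}\tau .
\end{equation}
Equations \eqref{eq:adjoint} and \eqref{eq:K} show that, on $\cG_n$,
\begin{equation}\label{eq:SB}
 |S_t-\cB_n(g,Ke)|\lesssim\delta(s+\delta N_*+n^{-1/2}\log n).
\end{equation}
Set $\Lambda=\sum_ip_iX_i\cdot(g(U_i)-\mu g)$.
It differs from $\sum_ip_iX_i\cdot g_W(U_i)$ by $O(n^{-1/2}(s^{1/2}+\delta))$ in $L^2$.
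It remains to compare $S_0$ with $\Lambda$.

\smallskip\noindent\textbf{Step 3: differentiation in the ranks.}
Fix $t\in\{0,\tau\}$, and write $\cV=\cV_t$ and $\cV^i=\cV^i_t$ in this step and the next.
Define
\[
 v_i(y)=H(X_i,y)^{-1}\nabla(X_i\cdot g)(y),\qquad\Xi_i=v_i(U_i)\cdot\nabla\cV^i(U_i),\qquad Z_t=\sum_i(\E_i\Xi_i-\Xi_i).
\]
By \eqref{eq:envelope}, Taylor's formula, and the moment constraint, on $\cG_n$,
\begin{equation}\label{eq:sumXi}
 \sum_i\Xi_i=-\int\nabla(X_i\cdot g)(U_i)\cdot(u-U_i)\,d\pi=\Lambda-t\mu(\omega\cdot g)+O\Big(\delta^2\sum_ip_i|D^2g|_\delta(U_i)\Big).
\end{equation}
The second term on the right is $O(\tau)$, and the last has expectation $O(\delta^2N_*)$.

We have $\E\Xi_i^2\lesssim p_i^2\delta^2$.
For every bounded function $\Phi$ of the ranks, $\E[\Phi Z_t]=-\sum_i\E[(\Phi-\E_i\Phi)\Xi_i]$.
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dual}
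 |\E[\Phi Z_t]|\lesssim\delta n^{-1/2}\Big(\sum_i\E(\Phi-\E_i\Phi)^2\Big)^{1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 4: integration by parts.}
We now compare $\sum_i\E_i\Xi_i$ with $\cB_n(g,Ke)$.
Work on $\cG_n$, and normalize $\mu(Ke)=0$.
Using $e$ as a dual competitor after moving $U_i$ to $y$ gives
\[
 \cV^i(y)-\cV\ge p_i\Big(\inf_u\{X_i\cdot e(u)+G(X_i,y,u)\}-a_i\Big).
\]
The infimum is at least $X_i\cdot e(y)-C\delta^2$ by \eqref{eq:gap} and \eqref{eq:reg}.
Also $a_i\le X_i\cdot e(U_i)$.
For a suitable constant $C_1$, the function
\[
 s_i(y)=\cV^i(y)-\cV-p_iX_i\cdot(Ke(y)-Ke(U_i))+C_1p_i\delta^2
\]
is therefore nonnegative on $\Om$.
It is also $Cp_i\delta$-Lipschitz.
Since $\E_i\Xi_i=\int v_i\cdot\nabla\cV^i\,d\mu$, the divergence theorem gives
\begin{equation}\label{eq:ibp}
 \Big|\sum_i\E_i\Xi_i-\cB_n(g,Ke)\Big|=\Big|\sum_i\int v_i\cdot\nabla s_i\,d\mu\Big|\lesssim\sum_i\int s_i\,d\nu ,
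\end{equation}
where $d\nu=(|Dg|+|D^2g|)\,du+|Dg|\,dS$ and $dS$ is surface measure on $\partial\Omega$.
The boundary term cannot be dropped, since the individual fields $v_i$ need not be tangent to $\partial\Omega$.
By the trace theorem, $\nu_0:=\nu(\Om)\lesssim N_*$.

Spread $\nu$ at scale $\delta$ by setting
\[
 \zeta(u)=\int\frac{\one\{|u-y|\le\delta\}}{\mu(B(y,\delta))}\,d\nu(y),\qquad\bar\zeta=\zeta+\nu_0 .
\]
Then $\mu\zeta=\nu_0$ and $\int s_i\,d\nu\le\mu(s_i\zeta)+Cp_i\delta^2\nu_0$.
We add the nonnegative term $\zeta(U_i)\,\mu s_i$ and expand:
\[
 \mu(s_i\zeta)\le\mu(s_i\zeta)+\zeta(U_i)\,\mu s_i=\Upsilon_i+p_iX_i\cdot\{(\bar\zeta Ke)(U_i)-\mu(\bar\zeta Ke)\}+C_1p_i\delta^2\bar\zeta(U_i),
\]
where
\[
 \Upsilon_i=\mu(\cV^i\zeta)-\nu_0\cV+\zeta(U_i)(\E_i\cV-\cV).
\]
The variable $\Upsilon_i$ does not depend on the solution.
Since $\E_i[\zeta(U_i)\cV]=\mu(\cV^i\zeta)$, it satisfies $\E_i\Upsilon_i=0$.
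By \eqref{eq:K}, the sum of the middle terms is at most $C\delta\Theta$, where
\[
 \Theta=\sup_f\Big|\sum_ip_iX_i\cdot\{(\bar\zeta f)(U_i)-\mu(\bar\zeta f)\}\Big|
\]
and the supremum is over $1$-Lipschitz functions $f:\Om\to\R^k$ with $\mu f=0$.

To bound $\Theta$, approximate $f$ by functions constant on dyadic cubes $Q$ of side $\ell$, for $\ell$ between $\delta$ and $1$.
Successive approximations differ by $O(\ell)$.
A variance bound on each cube gives
\[
 \E\Theta\lesssim\delta\nu_0+n^{-1/2}\sum_\ell\ell\sum_Q\|\bar\zeta\|_{L^2(Q)} .
\]
The part of $\bar\zeta$ that does not come from $dS$ has $L^2$ norm $O(N_*)$.
The other part has $L^2$ norm $O(\delta^{-1/2}\|Dg\|_{L^2(\partial\Omega)})=O(\delta^{-1/2}N_*)$.
It is supported within distance $\delta$ of $\partial\Omega$, and so meets $O(\ell^{1-d})$ cubes of side $\ell$.
Since $\ell\ge\delta$, we get $\sum_Q\|\bar\zeta\|_{L^2(Q)}\lesssim\ell^{(1-d)/2}\delta^{-1/2}N_*$.
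Using $n\delta^d=n^{d\varepsilon}$, we find
\[
 \E\Theta\lesssim N_*\Big(\delta+(n\delta)^{-1/2}\sum_\ell\ell^{(3-d)/2}\Big)\lesssim N_*\delta^{\gamma-1}.
\]

Combine these bounds with \eqref{eq:budget}, \eqref{eq:SB}, \eqref{eq:sumXi}, and \eqref{eq:ibp}.
We obtain a random variable $\Gamma_t\ge0$ that vanishes off $\cG_n$ and does not depend on the choice of solution, such that
\begin{equation}\label{eq:decomp}
 |S_t-\Lambda-Z_t|\le\Gamma_t\ \text{ on }\cG_n,\qquad\E\Gamma_t\lesssim n^{2\varepsilon}\tau .
\end{equation}

\smallskip\noindent\textbf{Step 5: convexity.}
Put $F=(\cV_0-\cV_\tau)/\tau$.
Using a solution of each problem as a dual competitor in the other gives $S_\tau\le F\le S_0$.
By \eqref{eq:decomp}, on $\cG_n$,
\[
 \Lambda+Z_\tau-\Gamma_\tau\le F\le S_0\le\Lambda+Z_0+\Gamma_0 .
\]
The variable $\Gamma=(\Lambda+Z_0+\Gamma_0-F)\one_{\cG_n}$ is therefore nonnegative, and it dominates $S_0-F$ on $\cG_n$.
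Since $\E Z_0=\E Z_\tau=0$, we have $\E\Gamma\lesssim n^{2\varepsilon}\tau$.

Let $\Phi$ be $(F-\Lambda)/\tau$ truncated to $[-1,1]$.
Then $|F-\Lambda|\le\tau+\Phi(F-\Lambda)$.
On $\cG_n$ we have $F-\Lambda=Z_0+\Gamma_0-\Gamma$, so
\[
 \E\big[|F-\Lambda|\one_{\cG_n}\big]\lesssim n^{2\varepsilon}\tau+|\E[\Phi Z_0]| .
\]
On $\cG_n$, replacing $U_i$ by an independent copy changes $F$ by $O(p_i\delta/\tau)$, by Step 1.
It changes $\Lambda$ by $O(p_i)$ in $L^2$.
Since $\tau\le\delta$,
\[
 \sum_i\E(\Phi-\E_i\Phi)^2\lesssim\frac{\delta^2}{n\tau^4}.
\]
Now \eqref{eq:dual} and \eqref{eq:budget} give $|\E[\Phi Z_0]|\lesssim\delta^2/(n\tau^2)\lesssim n^{2\varepsilon}\tau$.

Thus on $\cG_n$ we have $|S_0-\Lambda|\le\Gamma+|F-\Lambda|$ for all solutions, and the right side has expectation $O(n^{2\varepsilon}\tau)$ on that event.
Markov's inequality, \eqref{eq:S0}, and the end of Step 2 complete the proof.
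\end{proof}

\subsection{Limit laws}\label{app:limits}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $\psi_i$ are i.i.d., centered, and square integrable.
Since $5/9>1/2$, part (i) follows from Theorem \ref{thm:linear}.

For (ii), put $g_0(u)=\beta(u)u-b(u)$.
Then $\nabla(x\cdot g_0)=H(x,u)u$, so $g_W=g_0-\mu g_0$ by \eqref{eq:adjoint}.
Consider a solution with $e=\widehat b-b$.
For active $(i,u)$, the point $u$ minimizes $z\mapsto X_i\cdot\widehat b(z)-z\cdot Y_i$.
Summing with weights $q_i(u)$ shows that $\nabla(\bar x\cdot\widehat b)=\sum_iq_iY_i$ almost everywhere.
We also have the identity $u\cdot Y_i=X_i\cdot b(u)-G_i(u)+X_i\cdot g_0(U_i)$.
Integrating it against $\pi$ and subtracting $\int u\cdot\nabla(\bar x\cdot b)\,d\mu=\bar x\cdot\mu(g_0+b)$ gives
\[
 \int u\cdot\nabla(\bar x\cdot e)\,d\mu=\frac1n\sum_i\psi_i-\cV .
\]
By integration by parts and Theorem \ref{thm:uniform}(i), replacing $\bar x$ by $\E[X]$ on the left changes it by $O_P(n^{-1/2-1/d+\varepsilon})=o_P(n^{-2/d})$.
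The left side then becomes $\widehat\theta_n-\theta$.

Finally, $\cV\ge c\int\min_i|u-U_i|^2\,d\mu\ge c'n^{-2/d}$, because $n$ balls of radius $c''n^{-1/d}$ have total $\mu$-measure at most $1/2$ when $c''$ is small.
This proves the inequality in (ii).
When $d=4$, every weak limit of $\sqrt n(\widehat\theta_n-\theta)$ is therefore stochastically dominated by $N(-c,\sigma^2)$, and cannot be a centered Gaussian law.
When $d\ge5$, we have $n^{1/2-2/d}\to\infty$, which gives the divergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
Apply Theorem \ref{thm:linear} with both weighting schemes and subtract.
Under the joint law of the data and the multinomial weights,
\[
 \sqrt n(\widehat\theta_n^*-\widehat\theta_n)=\sqrt n\sum_i(p_i-n^{-1})\psi_i+o_P(1).
\]
By Markov's inequality, the remainder also vanishes in conditional probability.
The leading term is the centered bootstrap mean of i.i.d.\ variables with finite variance.
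Its conditional law converges almost surely to $N(0,\sigma^2)$ (Bickel and Freedman, 1981, Theorem 2.1).
If $\sigma^2>0$, the conditional quantiles converge in probability to the normal quantiles.
The coverage statement then follows from Theorem \ref{thm:main}(i).
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Avellaneda, M. and Lin, F.-H. (1987). Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40.

Bickel, P. J. and Freedman, D. A. (1981). Some asymptotic theory for the bootstrap. \emph{Ann. Statist.} 9.

Carlier, G., Chernozhukov, V., De Bie, G., and Galichon, A. (2022). Vector quantile regression and optimal transport, from theory to numerics. \emph{Empirical Economics} 62.

Carlier, G., Chernozhukov, V., and Galichon, A. (2016). Vector quantile regression: an optimal transport approach. \emph{Ann. Statist.} 44, 1165--1192.

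Carlier, G., Chernozhukov, V., and Galichon, A. (2017). Vector quantile regression beyond the specified case. \emph{J. Multivariate Anal.} 161.

Clarke, F. H. (1983). \emph{Optimization and Nonsmooth Analysis}. Wiley.

del Barrio, E., Gonz\'alez-Sanz, A., and Hallin, M. (2022). Nonparametric multiple-output center-outward quantile regression. arXiv:2204.11756.

del Barrio, E. and Loubes, J.-M. (2019). Central limit theorems for empirical transportation cost in general dimension. \emph{Ann. Probab.} 47.

Garc\'ia Trillos, N. and Slep\v cev, D. (2015). On the rate of convergence of empirical measures in $\infty$-transportation distance. \emph{Canad. J. Math.} 67.

Goldman, M., Huesmann, M., and Otto, F. (2021). Quantitative linearization results for the Monge--Amp\`ere equation. \emph{Comm. Pure Appl. Math.} 74.

Goldman, M., Koch, L., and Trevisan, D. (2026). Large-scale regularity theory for optimal $p$-transport maps and application to concentration in the matching problem. arXiv:2611.25660.

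Goldman, M. and Otto, F. (2020). A variational proof of partial regularity for optimal transportation maps. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53.

Gonz\'alez-Sanz, A., Hallin, M., and Yao, Y. (2025). Nonparametric vector quantile autoregression. arXiv:2510.03166.

Gonz\'alez-Sanz, A., Mordant, G., and Sheng, S. (2026). Empirical optimal transport potentials: fast rates and a functional central limit theorem. arXiv:2608.00649.

Gutenbrunner, C. and Jure\v ckov\'a, J. (1992). Regression rank scores and regression quantiles. \emph{Ann. Statist.} 20.

Hallin, M., Paindaveine, D., and \v Siman, M. (2010). Multivariate quantiles and multiple-output regression quantiles: from $L_1$ optimization to halfspace depth. \emph{Ann. Statist.} 38.

Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards} 49.

Kato, K. and Wang, B. (2026a). Entropic vector quantile regression: duality and Gaussian case. arXiv:2602.11290.

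Kato, K. and Wang, B. (2026b). Sinkhorn algorithms for entropic vector quantile regression. arXiv:2603.21554.

Koenker, R. and Bassett, G. (1978). Regression quantiles. \emph{Econometrica} 46.

Kono, H. (2026). Central limit theorems for optimal transport functionals. arXiv:2610.27857.

Manole, T., Balakrishnan, S., Niles-Weed, J., and Wasserman, L. (2024). Plugin estimation of smooth optimal transport maps. \emph{Ann. Statist.} 52.

McLean, W. (2000). \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press.

Pollard, D. (1991). Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory} 7.

\endgroup
\end{document}
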